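\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\K{\mathcal{K}}
\newcommand\ff{\mathbf{f}}
\newcommand\ww{\mathbf{w}}

\begin{document}

\begin{center}
{\bf\LARGE An elementary proof of the curvature comparison\\[4pt] theorem for minimal graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Kalaj's comparison theorem bounds the Gaussian curvature at the centre of a minimal graph over the unit disk by that of a Scherk type surface over an inscribed quadrilateral. We give a short proof of the whole theorem: existence of the Scherk type surface, the strict inequality, and sharpness. Existence comes from Brouwer's theorem on a tetrahedron, the inequality from a winding number, and sharpness from an explicit deformation. We use no existence or uniqueness theorem for harmonic mappings with given dilatation, no Jenkins--Serrin theory, and no analysis of nodal lines. As an application, we obtain a short proof of the known sharp estimate $W^2|\K|<\pi^2/2$.

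\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} minimal graph, Gaussian curvature, harmonic mapping, Scherk surface

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 53A10, 31A05, 30C80

\vspace*{0.1cm}
\noindent{\bf } }
\end{quote}

\section{Introduction}

Let $\D$ be the unit disk and $\T$ its boundary. Take holomorphic functions $p,q$ on $\D$ with $p\ne0$ and $|q|<1$ everywhere, and put
\begin{equation}\label{eq:EW}
f(z)=\int_0^z p\,dz+\overline{\int_0^z pq^2\,dz},\qquad T(z)=2\Im\int_0^z pq\,dz .
\end{equation}
The map $f$ is harmonic, satisfies $\overline{f_{\bar z}}=q^2f_z$, and has Jacobian $J=|p|^2(1-|q|^4)>0$. We use the Enneper--Weierstrass representation in the following classical form \cite[Chapters 9 and 10]{Duren}. The map $(f,T):\D\to\C\times\R$ is a conformal minimal immersion with Gaussian curvature
\begin{equation}\label{eq:K}
\K=-\frac{4|q'|^2}{|p|^2(1+|q|^2)^4}.
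\end{equation}
Every minimal graph over $\D$ passing through the origin arises in this way, with $f$ a diffeomorphism of $\D$ onto itself. We call $(p,q)$ the \emph{data} of the surface.

\subsection{The non-parametric form}
Write the surface locally as the graph of a function $\ff(\zeta)$, where $\zeta=u+iv$. Differentiating $T=\ff\circ f$ with respect to $z$ gives $-iq=\ff_\zeta+q^2\overline{\ff_\zeta}$. Since $|q|<1$, the only solution is $\ff_\zeta=-iq/(1-|q|^2)$. Hence the upward unit normal and the factor $W=\sqrt{1+|\nabla\ff|^2}$ are
\begin{equation}\label{eq:normal}
\mathbf n(q)=-\frac{(2\Im q,\,2\Re q,\,|q|^2-1)}{1+|q|^2},\qquad W=\frac{1+|q|^2}{1-|q|^2}.
\end{equation}
In particular, the normal determines $q$. We differentiate once more, using $\partial z/\partial\zeta=\bar p/J$ and $\partial\bar z/\partial\zeta=-pq^2/J$, and find
\[
\ff_{\zeta\zeta}=-i\,\frac{\bar pq'-q^4p\,\overline{q'}}{J(1-|q|^2)^2},\qquad
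\ff_{uv}=-2\Im\ff_{\zeta\zeta}=\frac{2\Re\bigl[(1-q^4)p\,\overline{q'}\bigr]}{J(1-|q|^2)^2}.
\]
So, if $q(0)=w$, then
\begin{equation}\label{eq:mixed}
\ff_{uv}(0)=0\iff \frac{q'(0)}{p(0)}\in\sigma\R,\qquad\text{where }\ \sigma=\frac{i(1-w^4)}{|1-w^4|}.
\end{equation}

\section{The problem of Heinz and Hopf}

The \emph{centre} $\ww$ of a graph is its point above $0$. After a vertical translation we always have $\ww=(0,0,0)$.

\begin{problem}\label{problem}
Find the least constants $c_0$ and $c_1$ such that $|\K(\ww)|\le c_0$ and $W^2|\K(\ww)|\le c_1$ for all minimal graphs over $\D$.
\end{problem}

Heinz \cite{Heinz} proved in 1952 that $c_0$ is finite, and Hopf \cite{Hopf} did the same for $c_1$ a year later. For graphs with a horizontal tangent plane at the centre, Finn and Osserman \cite{FO} found the optimal bound $\pi^2/2$ by comparison with Scherk's surface over an inscribed square. Hall's inequality \cite{Hall} gives $c_0\le c_1\le16\pi^2/27$.

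In 2021 Kalaj \cite[Theorem 3.1]{K21} extended the comparison to an arbitrary tangent plane. This is Theorem~\ref{th:main} below. Starting from it, Kalaj and Melentijevi\'c \cite{KM} proved that $c_0=\pi^2/2$, and Kalaj and Zhu \cite{KZ} proved that $c_1=\pi^2/2$.

The only proof of the comparison theorem that we know is that of \cite{K21}. It appears again in \cite{KM}, and its sharpness part is written out in \cite{K25}. It has three steps.
\begin{itemize}
\item The comparison surface is obtained from the mapping theorem of Hengartner and Schober \cite{HS}, together with the description of its solutions when the dilatation is a finite Blaschke product (see \cite{BLW}).
\item The inequality is obtained from Finn and Osserman's local and global analysis of the zero set of a difference of two solutions of the minimal surface equation.
\item For sharpness, a family of mapping problems is solved by \cite{HS}, and the limit of the solutions is identified by the uniqueness theorem of Bshouty, Lyzzaik and Weitsman \cite{BLW}.
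\end{itemize}
The proof below needs none of these results.

\section{The main results}

A minimal graph over an open convex quadrilateral is of \emph{Scherk type} if its height tends to $+\infty$ on two opposite open sides and to $-\infty$ on the other two.

\begin{theorem}[Kalaj]\label{th:main}
Let $w\in\D$, let $\sigma$ be as in \eqref{eq:mixed}, and put
\begin{equation}\label{eq:q}
q(z)=\frac{w+\sigma z}{1+\bar w\sigma z}.
\end{equation}
\begin{enumerate}
\item[(a)] There are a convex quadrilateral $Q$ with four distinct vertices on $\T$ and a harmonic diffeomorphism $f$ of $\D$ onto $Q$ such that
\[
\overline{f_{\bar z}}=q^2f_z,\qquad f(0)=0,\qquad f_z(0)>0 .
\]
It lifts to a Scherk type graph $S^\diamond$ over $Q$ with centre $\ww=(0,0,0)$. The normal at $\ww$ is $\mathbf n(w)$, the height function satisfies $\ff^\diamond_{uv}(0)=0$, and
\begin{equation}\label{eq:Kdiamond}
\K_{S^\diamond}(\ww)=-\frac{4(1-|w|^2)^2}{(1+|w|^2)^4|f_z(0)|^2}.
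\end{equation}
\item[(b)] If $S$ is a minimal graph over $\D$ with normal $\mathbf n(w)$ at $\ww$ and with $\ff_{uv}(0)=0$, then
\[
|\K_S(\ww)|<|\K_{S^\diamond}(\ww)|,\qquad W_S^2|\K_S(\ww)|<W_{S^\diamond}^2|\K_{S^\diamond}(\ww)|.
\]
\item[(c)] These inequalities are sharp: the supremum of $|\K_S(\ww)|$ over the graphs in {\rm(b)} is $|\K_{S^\diamond}(\ww)|$.
\end{enumerate}
\end{theorem}

Our description of $S^\diamond$ also shortens the solution of Problem~\ref{problem}. The next theorem contains the estimate $\pi^2/2$ for symmetric centres and the numerical bounds in \cite[Theorem 3.7 and Corollary 3.10]{K21}.

\begin{theorem}[Kalaj--Melentijevi\'c, Kalaj--Zhu]\label{th:hopf}
Every minimal graph over $\D$ satisfies $|\K(\ww)|\le W^2|\K(\ww)|<\pi^2/2$. Moreover, $c_0=c_1=\pi^2/2$.
\end{theorem}

\begin{remark}
We describe the method and its sources.

For (a), we write down solutions with four boundary values and adjust the four arcs until these values have equal modulus. The formulas for harmonic extensions of step functions go back to Sheil-Small \cite{SS}. The way we apply Brouwer's theorem is the standard one for variational inequalities, cf.\ \cite{HaSt}.

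For (b), we subtract the two surfaces at points with the same \emph{normal}, instead of points with the same projection. This makes the problem linear. Adding minimal surfaces in this way is known from Rosenberg and Toubiana \cite{RT}. Differences of solutions of one linear equation are also a familiar tool in uniqueness proofs for harmonic mappings (see \cite[Chapter 7]{Duren} and \cite{BLW}). The argument principle involved is that of \cite{DHL}, and we prove the case we need.

For (c), we use the Gauss maps $q(sz)$, as in \cite{K25}. We keep $p$ unchanged, so there is no mapping problem to solve.

In the proof of Theorem~\ref{th:hopf}, the relations \eqref{eq:cross} and \eqref{eq:xy} and the reduction to a lower bound for the quantity $\Lambda$ are due to Kalaj and Zhu \cite{KZ}. We derive them without the parametrization of \cite{KM}. Their bound $\Lambda\ge\sqrt{2(1+AB)}$ rests on a barrier argument and two Bernstein polynomial certificates. We prove the stronger bound $\Lambda\ge2$ directly.
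\end{remark}

\section{Proof of the main results}

From now on $q$ is the automorphism \eqref{eq:q} of $\D$. Thus $q(0)=w$ and $q'(0)=\sigma(1-|w|^2)$.

\subsection{Scherk type surfaces over inscribed quadrilaterals}\label{sec:scherk}
Let $c>0$, and let $\theta=(\theta_1,\dots,\theta_4)$ have positive entries with sum $\pi$. Extend $\theta_k$ periodically in $k$. Fix a value of $\arg\sigma$ and define real numbers $\beta_k$ by
\[
\beta_{k+1}-\beta_k=2\theta_k,\qquad \beta_1+\beta_2+\beta_3+\beta_4=-2\arg\sigma .
\]
Put $b_k=e^{i\beta_k}$, and let $I_k\subset\T$ be the open arc from $b_k$ to $b_{k+1}$. Define $f$ and $T$ by \eqref{eq:EW} with
\begin{equation}\label{eq:p}
p(z)=\frac{c\,(1+\bar w\sigma z)^2}{\Pi(z)},\qquad \Pi(z)=\prod_{k=1}^4(1-\bar b_kz).
\end{equation}
Then $p$ has no zeros in $\D$, and $f_z(0)=c$. Sums and products below run over one period of the index.

The numerator $c(w+\sigma z)(1+\bar w\sigma z)$ of $pq$ equals $c\sigma z|w+\sigma z|^2$ on $\T$. The identity $1-e^{it}=-2ie^{it/2}\sin(t/2)$ and the normalization of the $\beta_k$ give
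\[
\Pi'(b_k)=-i(-1)^k\sigma b_k\prod_{j\ne k}|b_k-b_j| .
\]
So the residue of $pq$ at $b_k$ is purely imaginary. More precisely, set
\begin{equation}\label{eq:L}
L_k=\frac{2\pi c\,|w+\sigma b_k|^2}{\prod_{j\neq k}|b_k-b_j|}>0,\qquad e_k=(-1)^kL_k\,\overline{q(b_k)} .
\end{equation}
Since $|q(b_k)|=1$, we have the partial fraction expansions
\begin{equation}\label{eq:pf}
pq=\frac{i}{2\pi}\sum\frac{(-1)^kL_k}{z-b_k},\qquad
p=\frac{i}{2\pi}\sum\frac{e_k}{z-b_k},\qquad
pq^2=\frac{i}{2\pi}\sum\frac{\bar e_k}{z-b_k}.
\end{equation}
All three functions are $O(z^{-2})$ at infinity, so $\sum e_k=0$ and $L_1+L_3=L_2+L_4$. Integration yields
\begin{equation}\label{eq:fT}
f(z)=-\frac1\pi\sum e_k\arg(1-\bar b_kz),\qquad T(z)=\frac1\pi\sum(-1)^kL_k\log|z-b_k| .
\end{equation}

As a function of $t$, $\arg(1-\bar b_ke^{it})$ has slope $1/2$ and jumps by $-\pi$ at $\beta_k$. Because $\sum e_k=0$, the bounded harmonic function $f$ has a constant boundary value $a_k$ on $I_k$, and
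\[
a_k-a_{k-1}=e_k .
\]
Evaluating \eqref{eq:fT} at the midpoint of $I_k$ shows that $a_k$ depends continuously on $\theta$.

\begin{lemma}\label{lem:fixed}
One can choose $\theta$ and $c$ so that $|a_1|=|a_2|=|a_3|=|a_4|=1$.
\end{lemma}

\begin{proof}
The $a_k$ are proportional to $c$ and are not all zero. So it suffices to take $c=1$ and make the four moduli equal. We need two estimates:
\begin{equation}\label{eq:bounds}
|a_k|\le32\ \text{ if }\ \theta_k\ge\frac\pi4,\qquad\qquad |a_k-a_{k-1}|\ge\frac{(1-|w|)^2}{2\theta_k}.
\end{equation}
For the first, integrate along the radius ending at the midpoint of $I_k$. On this radius $|z-b_j|\ge1/\sqrt2$ for all $j$, so $|pq^2|\le|p|\le16$. The second follows from \eqref{eq:L}, since $\prod_{j\ne k}|b_k-b_j|\le 8\theta_k$.

Let $\varepsilon=(1-|w|)^2/200$ and consider the tetrahedron
\[
\Delta=\Bigl\{\theta\in\R^4:\ \theta_k\ge\varepsilon,\ \sum\theta_k=\pi\Bigr\}.
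\]
Put $V(\theta)=(|a_1|,\dots,|a_4|)$, and send $\theta\in\Delta$ to the point of $\Delta$ nearest to $\theta+V(\theta)$. By Brouwer's theorem this continuous map has a fixed point $\theta$. There we have $\langle V(\theta),\theta'-\theta\rangle\le0$ for all $\theta'\in\Delta$. If $\theta_k>\varepsilon$, we may form $\theta'$ by moving a small amount from the $k$th coordinate to any other one. Hence
\begin{equation}\label{eq:equil}
\theta_k>\varepsilon\quad\Longrightarrow\quad|a_k|=\max_j|a_j| .
\end{equation}
Some $\theta_k$ is at least $\pi/4$, so this maximum is at most $32$. The second estimate in \eqref{eq:bounds} now gives $\theta_k\ge(1-|w|)^2/128>\varepsilon$ for \emph{every} $k$. By \eqref{eq:equil}, the four moduli are equal.
\end{proof}

Let $\varphi_k$ be the length of the arc $q(I_k)$. Then $\varphi_k>0$ and $\sum\varphi_k=2\pi$.

\begin{proposition}\label{prop:scherk}
Suppose that $|a_k|=1$ for all $k$. Then $a_1,\dots,a_4$ are the vertices, in counterclockwise order, of a convex quadrilateral $Q$ with interior angles $\varphi_1,\dots,\varphi_4$. The map $f$ is a diffeomorphism of $\D$ onto $Q$, and $(f,T)$ parametrizes a Scherk type graph over $Q$.
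\end{proposition}

\begin{proof}
By \eqref{eq:L}, the principal argument of $e_{k+1}/e_k$ is $\pi-\varphi_k$. So, if $\varphi_k<\pi$, the path $a_{k-1},a_k,a_{k+1}$ turns strictly left, and these three points of $\T$ are distinct and in counterclockwise order. At most one $\varphi_k$ is $\ge\pi$, so this applies to two opposite indices $k$ and $k+2$. The first assertion follows.

Being bounded, $f$ is the Poisson integral of its boundary values. Thus $f(z)$ is the convex combination of the $a_k$ whose weights are the harmonic measures of the $I_k$ at $z$. The weights are positive, so $f(\D)\subset Q$. At points of $I_k$ the map $f$ tends to $a_k$, and its cluster values at $b_k$ lie in $[a_{k-1},a_k]$. Therefore $f:\D\to Q$ is a proper local diffeomorphism, and hence a covering. Since $Q$ is simply connected, $f$ is a diffeomorphism.

Finally, if $f(z)$ tends to a point of the open side $(a_{k-1},a_k)$, then $z\to b_k$ by the same description of the cluster values. By \eqref{eq:fT}, $T(z)\to(-1)^{k+1}\infty$.
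\end{proof}

\subsection{A Schwarz lemma for mappings with the same dilatation}

\begin{lemma}\label{lem:schwarz}
Let $\omega:\D\to\D$ be holomorphic, and let $F$ and $G$ be harmonic solutions of $\overline{\Phi_{\bar z}}=\omega\Phi_z$ in $\D$ with $F(0)=G(0)=0$. Suppose that $F$ is a diffeomorphism onto $\D$ and that $G(\D)$ is a proper subset of $\D$. If $\mu=G_z(0)/F_z(0)$ is real, then $|\mu|<1$.
\end{lemma}

\begin{proof}
Let $\Phi$ be any nonconstant harmonic solution, and let $\Phi(z_0)=0$. Write $\Phi=h+\bar g$ with $h,g$ holomorphic and vanishing at $z_0$. Since $g'=\omega h'$, we have $g/h\to\omega(z_0)$ at $z_0$, so $|g|<|h|$ in a punctured neighbourhood. Thus the zero is isolated, and its index is the order of $h$ at $z_0$, which is positive. Consequently, among circles $|z|=r$ free of zeros, the winding number of $\Phi$ about $0$ does not decrease as $r$ grows.

Suppose that $|\mu|\ge1$. As $\mu$ is real, $\Phi_t=F-tG/\mu$ is a solution for each $t\in[0,1]$. The function $\Phi_1$ is not identically zero, because $G/\mu$ omits a point of $\D$. Both $\Phi_1$ and $(\Phi_1)_z$ vanish at $0$, so $\Phi_1$ has winding number at least $2$ on a small circle about $0$. Fix $t<1$ so close to $1$ that the same holds for $\Phi_t$.

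On circles close to $\T$ we have $|F|>t\ge|tG/\mu|$. There $\Phi_t$ has the same winding number as $F$, namely $1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of {\rm(a)}]
Choose $\theta$ and $c$ by Lemma~\ref{lem:fixed}, and let $S^\diamond$ be the graph in Proposition~\ref{prop:scherk}. We have $q(0)=w$ and $q'(0)/p(0)=\sigma(1-|w|^2)/c$. The remaining assertions follow from \eqref{eq:K}, \eqref{eq:normal} and \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $(p_1,q_1)$ be data of $S$, and let $F:\D\to\D$ be the corresponding harmonic diffeomorphism. The normals agree, so $q_1(0)=w$. Put
\[
G=f\circ q^{-1}\circ q_1 .
\]
This map is harmonic, vanishes at $0$, and takes its values in $Q$. Both $F$ and $G$ solve $\overline{\Phi_{\bar z}}=q_1^2\Phi_z$. By \eqref{eq:mixed}, the number
\[
\mu=\frac{G_z(0)}{F_z(0)}=\frac{q_1'(0)/p_1(0)}{q'(0)/p(0)}
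\]
is real, so $|\mu|<1$ by Lemma~\ref{lem:schwarz}. By \eqref{eq:K}, $\K_S(\ww)=\mu^2\K_{S^\diamond}(\ww)$, and $\K_{S^\diamond}(\ww)\neq0$. The factor $W$ is the same for both surfaces.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
We tilt the four vertical ends of $S^\diamond$ outwards. For $0<s<1$, let $(f_s,T_s)$ be the minimal immersion with data $(p(z),q(sz))$. Then
\[
f_s(z)-f(z)=\overline{\int_0^z\delta_s\,p\,dz},\qquad \delta_s(z)=q(sz)^2-q(z)^2 .
\]
As $s\to1$, both $\delta_s$ and $\delta_s'$ tend to $0$ uniformly on $\overline\D$. Hence so does $(\delta_s(z)-\delta_s(b_k))/(z-b_k)$. Insert the expansion \eqref{eq:pf} of $p$ and use $|\arg(1-\bar b_kz)|<\pi/2$. This gives, uniformly in $z\in\D$,
\begin{equation}\label{eq:fs}
f_s(z)=f(z)+\sum\nu_k\log\frac1{|z-b_k|}+o(1),\qquad \nu_k=\frac{i}{2\pi}\,\overline{e_k\delta_s(b_k)} .
\end{equation}
On $\T$ we have $zq'/q=|q'|$, and \eqref{eq:L} gives $e_kq(b_k)^2=\bar e_k$. Therefore
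\[
\frac{\nu_k}{1-s}\longrightarrow\frac{|q'(b_k)|}{\pi}\,(-ie_k),
\]
which is an outer normal vector of the side $[a_{k-1},a_k]$. Since $0\in Q$, it has positive scalar product with both endpoints of this side. Thus $\nu_k\to0$, and for $s$ near $1$ we have $\Re(\bar a_k\nu_k)>0$ and $\Re(\bar a_k\nu_{k+1})>0$.

For such $s$, \eqref{eq:fs} shows that $|f_s(z)|\to\infty$ as $z\to b_k$. On $I_k$ we have $f=a_k$. The logarithms with indices $k$ and $k+1$ are at least $-\log2$ there, and the other two are bounded. Hence $\Re(\bar a_kf_s)\ge1-o(1)$ uniformly on $I_k$. So, given $\rho\in(0,1)$, all $s$ close enough to $1$ satisfy
\[
\liminf_{|z|\to1}|f_s(z)|>\rho .
\]

Let $\Omega$ be the component of $f_s^{-1}(\rho\D)$ containing $0$. Then $f_s:\Omega\to\rho\D$ is a proper local diffeomorphism, and so a diffeomorphism. Therefore $\rho^{-1}(f_s,T_s)$ maps $\Omega$ onto a minimal graph over $\D$. By \eqref{eq:normal} and \eqref{eq:mixed}, this graph satisfies the hypotheses of (b). By \eqref{eq:K}, its curvature at the centre is $\rho^2s^2\K_{S^\diamond}(\ww)$. Both $\rho$ and $s$ can be taken arbitrarily close to $1$.
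\end{proof}

This completes the proof of the comparison theorem. The rest of the paper concerns its application.

\subsection{Proof of Theorem~\ref{th:hopf}}
A rotation about the vertical axis diagonalizes the Hessian of $\ff$ at $0$. By Theorem~\ref{th:main}(b), the inequality will therefore follow from
\begin{equation}\label{eq:goal}
W_{S^\diamond}^2|\K_{S^\diamond}(\ww)|=\frac{4}{c^2(1+|w|^2)^2}\le\frac{\pi^2}2 .
\end{equation}

\subsubsection{The geometry of $Q$}
Put
\begin{gather*}
A=\sin\varphi_1,\quad B=\sin\varphi_2,\quad C=\cos\varphi_1,\quad D=\cos\varphi_2,\quad m=AB,\quad n=A+B,\\
x=\theta_1-\theta_3,\qquad y=\theta_2-\theta_4,\qquad \pi U=\theta_1+\theta_3 .
\end{gather*}
The mean value property gives $\sum\theta_ka_k=\pi f(0)=0$. As $|a_k|=1$, this forces $\theta_k\le\pi-\theta_k$, so $|x|,|y|\le\pi/2$.

Since $Q$ is inscribed in a circle, $\varphi_{k+2}=\pi-\varphi_k$. The map $q$ preserves the cross ratio of the $b_k$, so $\sin\theta_1\sin\theta_3/(\sin\theta_2\sin\theta_4)=A/B$. Equivalently,
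\begin{equation}\label{eq:cross}
n\cos\pi U=B\cos x-A\cos y .
\end{equation}

Since $L_1+L_3=L_2+L_4$, the convex quadrilateral $Q$ has an incircle. Let $r$ be its radius, and let $\tau_k=r\cot(\varphi_k/2)$ be the length of the tangents from $a_k$. Then
\[
L_k=\tau_{k-1}+\tau_k,\quad \tau_{1,3}=\frac{r(1\pm C)}{A},\quad \tau_{2,4}=\frac{r(1\pm D)}{B},\quad \tau_1\tau_3=\tau_2\tau_4=r^2 .
\]
The diagonals have lengths $2A$ and $2B$. Ptolemy's theorem gives $4m=L_1L_3+L_2L_4=4r^2(1+1/m)$, so $r=m/\sqrt{1+m}$.

Let $d$ be the signed distance from the line $a_2a_4$, positive at $a_1$. Then $d(0)=C$, and
\[
d(a_1)=\frac{L_1L_2}2=\frac{\tau_1}2\sum\tau_k=\frac{(1+C)Bn}{1+m},\qquad
d(a_3)=-\frac{L_3L_4}{2}=-\frac{(1-C)Bn}{1+m}.
\]
As $d$ is affine, $\theta_1d(a_1)+\theta_3d(a_3)=\pi d(0)$. Using $1+m=Bn+D^2$, and treating the other diagonal in the same way, we obtain
\begin{equation}\label{eq:xy}
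x=\pi C\Bigl(1-U+\frac{D^2}{Bn}\Bigr),\qquad y=\pi D\Bigl(U+\frac{C^2}{An}\Bigr).
\end{equation}

Next, substitute $L_k=\tau_{k-1}+\tau_k$ in the first expansion in \eqref{eq:pf} and multiply by $\Pi$:
\[
c(w+\sigma z)(1+\bar w\sigma z)=\frac i{2\pi}\sum(-1)^k\tau_k(\bar b_{k+1}-\bar b_k)(1-\bar b_{k+2}z)(1-\bar b_{k+3}z).
\]
We have $(\bar b_k-\bar b_{k+1})(\bar b_{k+2}+\bar b_{k+3})=4i(-1)^{k-1}\sigma\sin\theta_k\cos\theta_{k+2}$. Comparing the coefficients of $z$ therefore gives
\[
\pi c(1+|w|^2)=2\sum\tau_k\sin\theta_k\cos\theta_{k+2}=\frac{2\Lambda}{\sqrt{1+m}},
\]
where
\[
\Lambda=n\sin\pi U+BC\sin x+AD\sin y .
\]
So the left side of \eqref{eq:goal} equals $\pi^2(1+m)/\Lambda^2$. As $m\le1$, it is enough to prove that $\Lambda\ge2$.

\subsubsection{The inequality $\Lambda\ge2$}
The quantity $\Lambda$ and the relations \eqref{eq:cross}, \eqref{eq:xy} are unchanged if we change the sign of $(C,x)$ or of $(D,y)$, or exchange $(A,C,x,U)$ with $(B,D,y,1-U)$. So we may assume that $C,D,x,y\ge0$ and $U\le1/2$. Put $\eta=2y/\pi\in[0,1]$. By \eqref{eq:xy},
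\begin{equation}\label{eq:sinx}
\sin x\ge\frac{2x}\pi\ge C+\frac{2CD^2}{Bn},
\end{equation}
and in particular $\cos x\le A$. Then \eqref{eq:cross} gives
\begin{equation}\label{eq:cosU}
0\le n\cos\pi U\le A(B-\cos y)\le m(1-\cos y)\le m\eta .
\end{equation}
In particular $\cos y\le B$, so $\sin y\ge D$.

We claim that
\begin{equation}\label{eq:eta}
m\eta^2\le C^2+D^2 .
\end{equation}
If $An<1$, then $m<C^2$ and the claim is clear. If $An\ge1$, then $\eta\le D+2C^2D$ by \eqref{eq:xy}. The Cauchy--Schwarz inequality and $CD\le1-m$ then give $\eta^2\le(C^2+D^2)\bigl(1+4(1-m)^2\bigr)$. The claim follows because $m+4m(1-m)^2\le m+(1-m)=1$.

Finally, note the identities
\[
BC^2+AD^2=n(1-m),\qquad C^2D^2=(1+m)^2-n^2,\qquad n^2+C^2+D^2=2(1+m).
\]
Using $\sin\pi U\ge1-\cos^2\pi U$, $\sin y\ge D$ and \eqref{eq:sinx}--\eqref{eq:eta}, we get
\begin{align*}
n\Lambda&\ge n^2-m^2\eta^2+n^2(1-m)+2C^2D^2\\
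&=2(1+m)^2-m(n^2+m\eta^2)\ \ge\ 2(1+m)\ \ge\ 2n .
\end{align*}
The last step is $(1-A)(1-B)\ge0$. This proves \eqref{eq:goal}.

\subsubsection{Sharpness}
Take $w=0$, $\theta_k=\pi/4$ and $c=2\sqrt2/\pi$ in Section~\ref{sec:scherk}. Then $L_k=\sqrt2$, $e_{k+1}=ie_k$ and $\sum a_k=0$, so the $a_k$ form a square inscribed in $\T$. For this surface $W=1$ and $|\K_{S^\diamond}(\ww)|=4/c^2=\pi^2/2$. The proof of Theorem~\ref{th:main}(c) applies to it and gives $c_0\ge\pi^2/2$. Hence $c_0=c_1=\pi^2/2$.\qed

\end{document}
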